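\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\osud}{\textsc{OS-UD}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Tight Guarantees for\\ Online Selection with Uncertain Disruption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Selection with Uncertain Disruption (OS-UD), a decision-maker may accept any number of $n$ i.i.d.\ values as they arrive, but each acceptance ends the process with probability $p$. Xu, Kerimov and Perez-Salazar showed that, against a clairvoyant who knows the values, the best competitive ratio of a single threshold is $1-1/e$, and that the best ratio of adaptive thresholds tends to the Hill--Kertz constant $\theta^*\approx0.745$ as $n$ grows.

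We give a short, self-contained proof of these guarantees and of their tightness, for all values of the parameters. No prophet inequality is assumed. The adaptive guarantee comes from one scalar inequality and one telescoping sum. It involves no limit, so the ratio $\theta^*$ holds for \emph{every} $n$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A provider who accepts a request may thereby lose the ability to serve later ones, for instance because a rented resource comes back damaged. \citet{xu} model this risk through the \emph{Online Selection with Uncertain Disruption} (\osud) problem. They find that its competitive ratios are $1-1/e$ for a fixed threshold and, asymptotically, $\theta^*\approx 0.745$ for adaptive thresholds. The same two constants govern the i.i.d.\ prophet inequality.

Their analysis of the adaptive case has several layers. The guarantee uses random quantiles, whose densities solve an implicit recursion, and then passes from that recursion to a differential equation. The upper bound solves a continuous Bellman equation, transfers the solution to the discrete problem, and takes three successive limits. This suggests two questions: (i) Why do the prophet constants appear? (ii) How little is needed to derive them?

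The first question has an exact answer. Up to a common factor, the online and clairvoyant values are those of a gambler and a prophet facing values that have each been replaced by zero with probability $1-p$. Quoting the i.i.d.\ prophet inequality at this point would only move the difficulty elsewhere. Our main contribution is an answer to the second question: a proof of that inequality and of its tightness that uses elementary calculus and works directly with the dynamic program.

\subsection{Problem Formulation}

Fix a disruption probability $p\in(0,1)$ and a recovery parameter $\zeta\in[0,1]$. Let $\mathcal F$ be the set of continuous, increasing distribution functions of non-negative random variables. Means are taken to be finite, so that the ratios below are defined. In the instance $(n,F)$, independent values $X_1,\dots,X_n$ with known distribution $F\in\mathcal F$ arrive in order, and each is selected or rejected on arrival. Selecting $X_i$ reveals an independent Bernoulli variable $Y_i$ with mean $p$. If $Y_i=0$, the algorithm earns $X_i$ and goes on. If $Y_i=1$, it earns $\zeta X_i$ and the process ends. We write $v(\ALG)$ for the expected total earnings of an algorithm $\ALG$.

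The clairvoyant $\OPT$ sees the values but not the $Y_i$'s, and selects the values in the order $X_{(1)}\ge\dots\ge X_{(n)}$. Thus
\begin{equation}\label{eq:opt}
v(\OPT)=\E\Bigg[\sum_{j=1}^{\min\{D-1,n\}}X_{(j)}+\zeta\,\mathbb I\{D\le n\}X_{(D)}\Bigg],
\end{equation}
where $D$ is independent of the values and $\Pr[D=j]=p(1-p)^{j-1}$ for $j\geq1$.

A threshold algorithm computes $\tau_1,\dots,\tau_n$ from the instance and selects $X_i$ when $X_i\ge\tau_i$. The \emph{non-adaptive} class NA requires $\tau_1=\dots=\tau_n$, and the \emph{adaptive} class AD requires $\tau_1\ge\dots\ge\tau_n$. For either class $\mathcal C$, set
\[
\gamma^{\mathcal C}_{n,p,\zeta}:=\sup_{\ALG\in\mathcal C}\ \inf_{F\in\mathcal F}\frac{v(\ALG)}{v(\OPT)},
\qquad
\gamma^{\mathcal C}_{p,\zeta}:=\inf_{n\ge1}\gamma^{\mathcal C}_{n,p,\zeta}.
\]

\subsection{Our Technical Contributions}

The three theorems below contain Theorems 1.1--1.3 of \citet{xu}, in the same order.

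\begin{theorem}\label{thm:na}
For all $p\in(0,1)$ and $\zeta\in[0,1]$, $\gamma^{\mathrm{NA}}_{p,\zeta}=1-1/e$.
\end{theorem}

With the formulas of \S\ref{sec:prelim}, the guarantee is the usual single-threshold argument, and the upper bound is a maximization in one variable. Both are in \S\ref{sec:na}. The parameter $\zeta$ cancels at the outset and never needs separate treatment.

\begin{theorem}\label{thm:ad}
Let $\beta>1$ solve $\int_0^1(\beta-1+u-u\ln u)^{-1}\dd u=1$, and let $\theta^*:=1/\beta\approx0.745$. For all $p\in(0,1)$, $\zeta\in[0,1]$ and $n\ge1$, $\gamma^{\mathrm{AD}}_{n,p,\zeta}\ge\theta^*$.
\end{theorem}

\citet{xu} prove this bound for the limit inferior in $n$, and ask in their final section for a bound valid for all $n$. We write the clairvoyant's value as an integral and cut it at the thresholds of the optimal online algorithm. One inequality (Lemma~\ref{lem:key}) bounds each piece by $\beta$ times its length plus a term that telescopes. The whole argument is in \S\ref{sec:ad-lb}.

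\begin{theorem}\label{thm:ub}
For all $p\in(0,1)$ and $\zeta\in[0,1]$, there are instances $(n,F_n)$ on which no online algorithm earns more than $(\theta^*+o(1))\,v(\OPT)$ as $n\to\infty$. Together with Theorem~\ref{thm:ad}, this gives
$\gamma^{\mathrm{AD}}_{p,\zeta}=\lim_{n\to\infty}\gamma^{\mathrm{AD}}_{n,p,\zeta}=\theta^*$.
\end{theorem}

In \S\ref{sec:ad-ub} we bound the online value on these instances by a Riemann sum. This replaces the continuous Bellman equation and its transfer to discrete time, and $n$ is the only parameter sent to a limit.

\section{Related Work}

None of the results below is used in our proofs, but several ideas come from them.

\medskip\noindent\textbf{Prophet inequality.}
\citet{hk} determined the best constant for $n$ i.i.d.\ values by a recursion, and \citet{kertz} identified its limit $\beta$. \citet{correa} obtained the ratio $\theta^*$ for every $n$ by using random quantiles and comparing a recursion with a differential equation. \citet{liu} gave a simpler proof of the guarantee and its tightness, which splits the values into many small variables, assigns random arrival times, and passes to a limit. Other derivations solve a linear program \citep{jiang} or design distributions of arrival times \citep{pt22,pt26}.

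Our proof uses the same differential equation as these works. Cutting at the dynamic-programming values goes back to Hill and Kertz, and our weights $y_k$ can be read as a dual solution in the spirit of Jiang et al. What we believe is new is the verification. The solution of the differential equation, sampled at the points $k/n$, is shown to be a valid system of weights by differentiating a single product. No implicit recursion or linear program has to be solved, and no splitting, smoothing or auxiliary random times are needed. Remark~\ref{rem:hk} gives the precise link with the Hill--Kertz recursion.

\medskip\noindent\textbf{Uncertain acceptance.}
\citet{martinez} study a single-choice problem in which a selection may fail, after which the search resumes. When there is no delay, they reduce it to the prophet problem for the products of the values and their acceptance indicators. They mention \osud, where the payoff is a sum, as a related model. Proposition~\ref{prop:values} shows that the same reduction applies to \osud after rescaling.

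\medskip\noindent\textbf{Single thresholds and hard instances.}
The argument in \S\ref{sec:na-lb} is the standard split of a value into a threshold and an excess \citep{sc,ehsani}, applied with the quantile chosen by \citet{xu}. The instance in \S\ref{sec:na-ub} is a continuous version of theirs, with the same constant $e-2$. The distribution $H$ in \S\ref{sec:ad-ub} is a reparametrization of the extremal distribution of \citet{liu}, which Xu et al.\ also use. Our contribution there is the shorter analysis.

\section{Preliminaries}\label{sec:prelim}

Given an instance $(n,F)$, let $X\sim F$ and define, for $x\ge0$,
\[
c:=\frac{1-p+p\zeta}{p},\qquad G(x):=p\,(1-F(x)),\qquad R(x):=\int_x^\infty G(s)\dd s=p\,\E[(X-x)^+].
\]

\begin{proposition}\label{prop:values}
The following hold for every instance.
\begin{enumerate}
\item[(i)] $v(\OPT)=cM$, where $M:=\int_0^\infty\big(1-(1-G(x))^n\big)\dd x$.
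\item[(ii)] The largest value of an online algorithm is $cV_n$, where
\begin{equation}\label{eq:dp}
V_0:=0,\qquad V_{k+1}:=V_k+R(V_k).
\end{equation}
It is attained in the class $\mathrm{AD}$, by the thresholds $\tau_i=V_{n-i}$.
\item[(iii)] A fixed threshold $\tau\geq0$ earns $c\,T(\tau)$, where
$T(\tau):=\big(\tau G(\tau)+R(\tau)\big)\sum_{i=0}^{n-1}(1-G(\tau))^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Selecting a value $x$ pays $(1-p+p\zeta)x=cpx$ in expectation.

(i) By \eqref{eq:opt}, $v(\OPT)=c\,\E\big[\sum_{j=1}^n p(1-p)^{j-1}X_{(j)}\big]$. If $K(x)$ counts the values above $x$, then
\[
\sum_{j=1}^n p(1-p)^{j-1}X_{(j)}=\int_0^\infty\sum_{j=1}^{K(x)}p(1-p)^{j-1}\dd x=\int_0^\infty\big(1-(1-p)^{K(x)}\big)\dd x .
\]
Since $K(x)\sim\mathrm{Bin}(n,1-F(x))$, we have $\E[(1-p)^{K(x)}]=(1-G(x))^n$.

(ii) Suppose that the last $k$ values are worth $cV_k$, and that the value just before them is $x$. Rejecting it yields $cV_k$. Selecting it yields $cpx+(1-p)cV_k=cV_k+cp(x-V_k)$. So it is optimal to select when $x\ge V_k$, and the last $k+1$ values are worth $c(V_k+R(V_k))$. The thresholds $V_{n-i}$ are non-increasing in $i$ because $R\ge0$.

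(iii) The algorithm reaches $X_{i+1}$ with probability $(1-G(\tau))^i$. It then earns, in expectation, $cp\,\E[X\,\mathbb I\{X\ge\tau\}]=c(\tau G(\tau)+R(\tau))$ from that value.
\end{proof}

The factor $c$ cancels from every ratio. As $G$ is the tail function of $X_iY_i$, the quantities $M$ and $V_n$ are the values of the prophet and the gambler for $X_1Y_1,\dots,X_nY_n$. Bernoulli's inequality gives
\begin{equation}\label{eq:tail}
\int_\tau^\infty\big(1-(1-G(x))^n\big)\dd x\le nR(\tau)\qquad\text{for all }\tau\ge0.
\end{equation}

Both hard instances consist of a bounded distribution and a rare large value. The next lemma combines the two without leaving $\mathcal F$.

\begin{lemma}\label{lem:spike}
Fix $a,L>0$. For each $n$ with $pn^2>a$, let $B_n$ be a continuous distribution function that increases strictly from $B_n(0)=0$ to $B_n(L)=1$. Then
\[
F_n(x):=B_n(x)\Big(1-\frac{a\,e^{-x/n}}{pn^2}\Big),\qquad x\ge 0,
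\]
belongs to $\mathcal F$, and the instance $(n,F_n)$ satisfies
\[
nR(x)\le a+\int_x^\infty np\,(1-B_n(s))\dd s,
\qquad
M\ge a+\int_0^L\big(1-e^{-np(1-B_n(x))}\big)\dd x-o(1).
\]
\end{lemma}

\begin{proof}
The function $F_n$ is continuous and strictly increasing on $[0,\infty)$, from $0$ to $1$, and
\[
nG(x)=np\,(1-B_n(x))+B_n(x)\,\frac an\,e^{-x/n}.
\]
Integrating gives the bound on $R$, and in particular a finite mean. For $M$, use $1-(1-G)^n\ge1-e^{-nG}$. On $[0,L]$ we have $nG\ge np(1-B_n)$. On $[L,\infty)$ we have $nG=(a/n)e^{-x/n}\le a/n$, so $1-e^{-nG}\ge(1-a/n)\,nG$. This part therefore contributes at least $(1-a/n)\,a\,e^{-L/n}=a-o(1)$.
\end{proof}

Finally, let
\[
h(u):=\beta-1+u-u\ln u,\qquad u\in[0,1],
\]
with $0\ln0=0$. Since $h'(u)=-\ln u$, the function $h$ increases from $h(0)=\beta-1>0$ to $h(1)=\beta$. The definition of $\beta$ says that $\int_0^1\mathrm{d}u/h(u)=1$. Hence the inverse of $u\mapsto\int_0^u\mathrm{d}s/h(s)$ is a continuously differentiable function $y:[0,1]\to[0,1]$ with
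\begin{equation}\label{eq:ode}
y'=h(y),\qquad y(0)=0,\qquad y(1)=1 .
\end{equation}
This is the Hill--Kertz equation with time reversed.

\section{The Class of Non-Adaptive Algorithms}\label{sec:na}

The two subsections prove the two inequalities in Theorem~\ref{thm:na}.

\subsection{Single-Threshold Algorithm}\label{sec:na-lb}

If $pn>1$, choose $\tau$ with $G(\tau)=1/n$, and otherwise let $\tau=0$. In both cases $G(\tau)\le1/n$ and $\tau G(\tau)=\tau/n$. By \eqref{eq:tail}, $M\le\tau+nR(\tau)$. Therefore
\[
T(\tau)\ge\frac{\tau+nR(\tau)}{n}\sum_{i=0}^{n-1}\Big(1-\frac1n\Big)^i
\ge\Big(1-\Big(1-\frac1n\Big)^n\Big)M\ge\Big(1-\frac1e\Big)M,
\]
and so $\gamma^{\mathrm{NA}}_{p,\zeta}\ge1-1/e$.

\subsection{Upper Bound}\label{sec:na-ub}

Apply Lemma~\ref{lem:spike} with $L=1$, $B_n(x)=\min\{x,1\}$ and $a=1/(e-2)$. It gives $R(1)\le a/n$ and $M\ge1+a-o(1)$. Take any threshold $\tau\geq0$ and let $g:=G(\tau)\in(0,p]$. Since $X\le1+(X-1)^+$,
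\[
\tau g+R(\tau)=p\,\E[X\,\mathbb I\{X\ge\tau\}]\le g+R(1)\le g+a/n .
\]
Define $\lambda>0$ by $1-g=e^{-\lambda/n}$. Then $1/g=1+1/(e^{\lambda/n}-1)\le1+n/\lambda$, and
\[
T(\tau)\le\Big(g+\frac an\Big)\frac{1-e^{-\lambda}}{g}\le f(\lambda)+\frac an,
\qquad\text{where } f(\lambda):=(1-e^{-\lambda})\Big(1+\frac a\lambda\Big).
\]
We have $e^\lambda f'(\lambda)=1-a(e^\lambda-1-\lambda)/\lambda^2=1-a\sum_{j\ge0}\lambda^j/(j+2)!$. This expression is decreasing in $\lambda$, and it vanishes at $\lambda=1$ by the choice of $a$. Thus $f(\lambda)\le f(1)=(1-1/e)(1+a)$. It follows that $\sup_\tau T(\tau)/M\le1-1/e+o(1)$, which completes the proof of Theorem~\ref{thm:na}.\qed

\section{The Class of Adaptive Algorithms}\label{sec:ad}

By Proposition~\ref{prop:values}, it remains to show that $M\le\beta V_n$ on every instance, and that the constant $\beta$ is asymptotically best possible for each fixed $p$.

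\subsection{Optimal Threshold Algorithm}\label{sec:ad-lb}

Fix $n\ge1$ and let $y_k:=y(k/n)$, with $y$ as in \eqref{eq:ode}. In particular, $y_0=0$ and $y_n=1$.

\begin{lemma}\label{lem:key}
For $0\le k<n$ and $g\in[0,1]$,
\[
1-(1-g)^n\le\beta+ny_k-n(1-g)\,y_{k+1}.
\]
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
Write $R_k:=R(V_k)$. By \eqref{eq:dp}, the interval $[V_k,V_{k+1}]$ has length $R_k$. The integral of $G$ over it is $R_k-R_{k+1}$, so the integral of $1-G$ over it is $R_{k+1}$. Integrating Lemma~\ref{lem:key} with $g=G(x)$ therefore gives
\[
\int_{V_k}^{V_{k+1}}\big(1-(1-G(x))^n\big)\dd x\le\beta\,(V_{k+1}-V_k)+ny_kR_k-ny_{k+1}R_{k+1}.
\]
Summing over $k=0,\dots,n-1$, we get
\[
\int_0^{V_n}\big(1-(1-G(x))^n\big)\dd x\le\beta V_n-nR_n .
\]
By \eqref{eq:tail}, the integral over $[V_n,\infty)$ is at most $nR_n$. Hence $M\le\beta V_n$.
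\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By continuity we may assume $g<1$. Let $z:=(1-g)^n\in(0,1]$. The inequality $\ln t\le t-1$ gives
\[
h(u)+u\ln z=\beta-1+u+u\ln(z/u)\le\beta-1+z
\]
for $u\in(0,1]$, and the resulting bound is clear for $u=0$. So for $s\in[0,1/n]$ and $u=y(k/n+s)$, equation \eqref{eq:ode} yields
\[
\frac{\mathrm d}{\mathrm ds}\Big[z^s\,y(k/n+s)\Big]=z^s\big(h(u)+u\ln z\big)\le z^s(\beta-1+z)\le\beta-1+z .
\]
Integrating over $[0,1/n]$ gives $(1-g)y_{k+1}-y_k\le(\beta-1+z)/n$, which is the claim.
\end{proof}

\begin{remark}\label{rem:hk}
For $n\ge2$, optimizing over $g$ turns Lemma~\ref{lem:key} into
$(n-1)\,y_{k+1}^{n/(n-1)}\le ny_k+\beta-1$.
With equality, and with a constant depending on $n$ in place of $\beta$, this is the recursion of \citet{hk} in the variables $y_k^{n/(n-1)}$. Leaving $g$ free keeps the inequality linear in $y_k$ and $y_{k+1}$, which is why the integrating factor $z^s$ is enough.
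\end{remark}

\subsection{Upper Bound}\label{sec:ad-ub}

Let $L:=\int_0^1\mathrm{d}u/h(u)^2$. Let $H:[0,L]\to[0,1]$ be the inverse of $u\mapsto\int_0^u\mathrm{d}s/h(s)^2$, extended by $H=1$ on $[L,\infty)$. The function $\varphi(x):=h(H(x))$ is continuous and non-decreasing, with $\varphi(0)=\beta-1$ and $\varphi=\beta$ on $[L,\infty)$. On $(0,L)$ we have $H'=\varphi^2$, and since $h'(u)=-\ln u$,
\[
\Big(\frac1\varphi\Big)'=\ln H,\qquad
\Big(\frac H\varphi\Big)'=\varphi+H\ln H=\beta-(1-H),\qquad
\varphi=\frac{H'}{h(H)} .
\]
Integrating these three identities gives, respectively,
\begin{equation}\label{eq:three}
\frac1\beta-\int_x^\infty\ln H(s)\dd s=\frac1{\varphi(x)},\qquad
\frac1\beta+\int_0^L(1-H(s))\dd s=\beta L,\qquad
\int_0^L\varphi(s)\dd s=1,
\end{equation}
where the first holds for every $x\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Apply Lemma~\ref{lem:spike} with $a=1/\beta$ and $B_n=H^{1/(np)}$. For $x>0$, the quantity $np\,(1-B_n(x))$ is at most $-\ln H(x)$, and converges to it as $n\to\infty$. The first two identities in \eqref{eq:three}, together with bounded convergence on $[0,L]$, give
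\[
nR(x)\le\frac1{\varphi(x)}\quad\text{for all }x\ge0,
\qquad\text{and}\qquad M\ge\beta L-o(1).
\]
By \eqref{eq:dp}, it follows that $V_{k+1}-V_k\le1/(n\varphi(V_k))$. As $\varphi$ is non-decreasing and at least $\beta-1$,
\[
\int_{V_k}^{V_{k+1}}\varphi(x)\dd x\le\frac{\varphi(V_{k+1})}{n\,\varphi(V_k)}\le\frac1n+\frac{\varphi(V_{k+1})-\varphi(V_k)}{n(\beta-1)} .
\]
The total increase of $\varphi$ is $1$, so summing over $k=0,\dots,n-1$ gives
\[
\int_0^{V_n}\varphi(x)\dd x\le1+\frac1{n(\beta-1)} .
\]
By \eqref{eq:three}, the integral of $\varphi$ over $[0,L]$ is already $1$, and $\varphi=\beta$ beyond $L$. Hence $V_n\le L+1/(n\beta(\beta-1))$, and $V_n/M\le1/\beta+o(1)$. By Proposition~\ref{prop:values}(ii), this bounds the ratio of every online algorithm.
\end{proof}

\section{Final Remarks}

Neither \S\ref{sec:prelim} nor \S\ref{sec:ad} needs $p<1$, provided that $c>0$. With $p=\zeta=1$, these two sections are a complete proof of the classical i.i.d.\ prophet inequality with constant $\theta^*$, and of its tightness. The proof of Theorem~\ref{thm:ad} also makes no use of the continuity or strict monotonicity of $F$, so it applies to every non-negative distribution with finite mean.

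The adaptive algorithm analyzed here is the optimal online algorithm, whose thresholds come from \eqref{eq:dp}. It differs from the algorithm of \citet{xu}, which draws quantiles that do not depend on $F$. We have not revisited their extensions to the largest-value objective or to non-identical distributions.

\end{document}
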